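\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\tO}{\tilde{O}}

\title{A Short Proof that Fr\'echet Distance Has a Constant Approximation in Strongly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two polygonal curves with $n$ and $m\le n$ vertices in $\mathbb{R}^d$, where $d$ is fixed. Cheng, Huang, and Zhang proved that a randomized algorithm can approximate their Fr\'echet distance, continuous or discrete, within a factor of $7+\varepsilon$ in $O(nm^{0.99}\log(n/\varepsilon))$ time. We give a short proof of this theorem with a deterministic algorithm. We first simplify one curve so that a good matching advances along it at a bounded speed. After that, reachability has to be propagated in one direction only, and the subcurves that accelerate the propagation are found by a cursor that steps forward after each round and backward after each failure. The same argument covers both distances.
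\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance} compares two curves while respecting the order of the points along them. Let $\tau=(v_0,\ldots,v_{n-1})$ and $\sigma=(w_0,\ldots,w_{m-1})$ be polygonal curves in $\mathbb{R}^d$ with $2\le m\le n$. A \emph{matching} moves one point along each curve, continuously and without backtracking, from the first vertex to the last. Its cost is the largest Euclidean distance that occurs between the two points, and $d_F(\tau,\sigma)$ is the minimum cost of a matching. For the \emph{discrete Fr\'echet distance} $\tilde d_F(\tau,\sigma)$, the points stay on vertices, and in each step one or both of them jump to the next vertex.

\medskip
\noindent\textbf{Exact algorithms.} The classical algorithms take $O(nm\log n)$ time for $d_F$~\cite{AG95} and $O(nm)$ time for $\tilde d_F$~\cite{EM94}. Later work has saved logarithmic factors; see~\cite{CH26}. Under the Orthogonal Vectors Hypothesis, strongly subquadratic time is impossible for exact computation~\cite{Bri14}, and even for approximation within a factor below $3$~\cite{BOS19}.

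\medskip
\noindent\textbf{Approximation algorithms.} The first strongly subquadratic algorithms had ratios polynomial in $n$~\cite{BM16,CF21}. Cheng, Huang, and Zhang~\cite{CHZ25} obtained the first constant ratio, $7+\varepsilon$. Liu and Wang~\cite{LW26} reduced it to $5+\varepsilon$. Van der Horst and Ophelders~\cite{HO26} reached $3+\varepsilon$ deterministically, which Blank~\cite{Bla26} had done for curves of very different sizes. They also gave a $7$-approximate decision procedure with running time $\tO(n+m^{5/3})$. Huang, Wang, and Zhang~\cite{HWZ26} achieved a large constant ratio in near-linear time, and Katz~\cite{Kat26} gave a simple trade-off for $\tilde d_F$. Table~\ref{tab:results} lists these bounds.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Setting & Ratio & Running time & Reference\\ \hline
$d_F$, $\tilde d_F$ & $7+\varepsilon$ & $O(nm^{0.99}\log n)$, randomized & \cite{CHZ25}\\
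$d_F$, $\tilde d_F$ & $3+\varepsilon$ & $\tO(n+m^2)$ & \cite{Bla26}\\
$d_F$, $\tilde d_F$ & $5+\varepsilon$ & $\tO(nm^{8/9})$, $\tO(nm^{4/5})$, randomized & \cite{LW26}\\
$d_F$, $\tilde d_F$ & $3+\varepsilon$ & $\tO(nm^{2/3})$ & \cite{HO26}\\
$d_F$, $\tilde d_F$ & $O_\gamma(1)$ & $O(n^{1+\gamma})$ & \cite{HWZ26}\\
$\tilde d_F$, $m=n$ & $2^{O(1/\gamma)}$ & $\tO(n^{3/2+\gamma})$ & \cite{Kat26}\\
$d_F$, $\tilde d_F$ & $7+\varepsilon$ & $\tO(n+m^{15/8})$ & Theorems~\ref{thm:approx} and~\ref{thm:discrete}
\end{tabular}
\caption{Constant approximations for fixed $d,\varepsilon,\gamma$. The notation $\tO$ hides powers of $\log n$.}
\label{tab:results}
\end{table}

\noindent\textbf{Our results.} We prove the theorem of~\cite{CHZ25} in full, for both distances and all $m\le n$, and without randomization (Theorems~\ref{thm:decision}--\ref{thm:discrete}). The contribution is the proof; our bounds do not improve on~\cite{HO26}.

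The arguments in~\cite{CHZ25,HO26,HWZ26,Kat26} cut the free space diagram into boxes, which a path may enter through two sides and leave through two sides. Cheng et al.\ give a construction for each of the four combinations. The proof closest to ours, that of van der Horst and Ophelders, processes every box twice with the curves exchanged, and it carries the exits on the right side from one curve to another through stored matchings. Huang et al.\ do likewise, and Katz computes these exits with a second data structure. We show that one simplification at the outset removes this whole layer. Our only state is a set of positions on one curve. There are no side entrances or exits, the curves never exchange roles, and no matching is stored or queried. The search for replacement subcurves also becomes a three-line loop around the classical decision algorithm.

Several ingredients are borrowed. Replacing a piece of $\sigma$ by a nearby \emph{surrogate} subcurve of the other curve, whose reachability is precomputed, is the idea of~\cite{CHZ25}; it has a precursor for edit distance~\cite{CDGKS18}. The interval structure behind the precomputation goes back to Alt and Godau~\cite{AG95}. Greedy simplification by doubling is from~\cite{AHMW05}. Simplification is applied to individual blocks in~\cite{CHZ25,Kat26}, and to shorten the longer curve in~\cite{Bla26,HO26}. A cursor that only moves forward finds the surrogates in~\cite{HO26,HWZ26,Kat26}. Ours searches backward and is amortized as in Knuth--Morris--Pratt string matching~\cite{KMP77}.

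\section{Background}\label{sec:background}

As in~\cite{CHZ25}, we compute with real numbers and regard $d$ and $\varepsilon\in(0,1)$ as constants. A curve $\pi$ with $N$ edges is parameterized over $[0,N]$, with its vertices at the integer \emph{positions}. We write $|\pi|$ for its number of vertices and $\pi[x,y]$ for the subcurve between positions $x\le y$. We identify a subcurve with its interval of positions.

Two curves are \emph{$r$-close} if their Fr\'echet distance is at most $r$. We use the triangle inequality and the following \emph{splitting rule}. If $\zeta$ is cut at a vertex into $\zeta'$ and $\zeta''$, then $\pi[x,z]$ is $r$-close to $\zeta$ exactly when, for some $y\in[x,z]$, $\pi[x,y]$ is $r$-close to $\zeta'$ and $\pi[y,z]$ is $r$-close to $\zeta''$.

\medskip
\noindent\textbf{Reachability propagation.} For a subcurve $W$ of $\pi$, a curve $\zeta$, and a set $X\subseteq W$ of positions, define
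\[
\Reach_r(W,\zeta,X)=\{\,y\in W:\ \pi[x,y]\text{ is $r$-close to $\zeta$ for some $x\in X$ with }x\le y\,\}.
\]
The set $X$ will always be given as $O(|W|)$ closed intervals, each within one edge.

We recall how Alt and Godau~\cite{AG95} compute this set. Draw $W$ horizontally and $\zeta$ vertically, and call $(x,t)$ \emph{free} if $\|\pi(x)-\zeta(t)\|\le r$. Matchings of cost at most $r$ correspond to free paths that are monotone in both coordinates. Each pair of edges spans a cell, whose free points form a convex set. Start with the free points of $X$ on the bottom of the diagram, and visit the cells row by row. If the top side of a cell has free interval $[a,b]$, then its reachable part is
\begin{itemize}
\item $[a,b]$, if the left side has a reachable point;
\item otherwise $[\max(a,z),b]$, if the bottom side has a first reachable point $z$ and $z\le b$;
\item otherwise empty.
\end{itemize}
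The rule for the right side is symmetric. We call this procedure a \emph{sweep}. It takes $O(|W||\zeta|)$ time and returns at most one closed interval per edge of $W$. Tracing it backward from a reachable position $y$ yields a start $x$ within the same time.

The next observation is standard~\cite{AG95,CHZ25}.

\begin{lemma}\label{lem:interval}
Let $Y=\Reach_r(W,\zeta,W)$. If $\Reach_r(W,\zeta,\{x\})$ is nonempty, with minimum $\lo(x)$ and maximum $\hi(x)$, then it equals $Y\cap[\lo(x),\hi(x)]$.
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, take $y\in Y\cap[\lo(x),\hi(x)]$ and a free monotone path from some $x'$ on the bottom to $y$ on the top. If $x'\ge x$, this path meets a free monotone path from $x$ to $\hi(x)$. If $x'\le x$, it meets one from $x$ to $\lo(x)$. Switching paths at the meeting point leads from $x$ to $y$.
\end{proof}

\noindent\textbf{Coarse estimates.} To pass from decision to approximation, we use two published results with ratio $O(n)$. For curves with at most $n$ vertices in fixed dimension, a value $U$ with $d_F\le U\le O(n)\cdot d_F$ can be computed deterministically in $O(n\log n)$ time~\cite{CF21}. The same holds for $\tilde d_F$~\cite{BM16}.

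\section{Overview of the decision procedure}

Given $\delta>0$, we must answer yes if $d_F(\tau,\sigma)\le\delta$ and no if $d_F(\tau,\sigma)>(7+\varepsilon)\delta$. Put $\eta=\varepsilon/4$ and $r=(2+\eta)\delta$.

We first replace $\tau$ by a $(1+\eta)\delta$-close curve $\pi$. If $d_F(\tau,\sigma)\le\delta$, then some matching of cost at most $r$ passes only $O(\log n)$ edges of $\pi$ per edge of $\sigma$ (Lemma~\ref{lem:simplify}). We cut $\sigma$ into \emph{blocks} of $k$ edges and $\pi$ into slightly longer \emph{tiles}, so that this matching advances by at most one tile per block. Runs of $k$ tiles, extended by one more tile, form the \emph{windows} of $\pi$.

We then read $\sigma$ block by block and maintain a set of reachable positions on $\pi$. Sweeping a window against a block would cost $\tO(k^3)$. Instead, we look for a short subcurve of the window that is $r$-close to the block, at amortized cost $\tO(k^2)$ (Lemma~\ref{lem:cursor}). We propagate through this surrogate with radius $2r$ in $\tO(k^2)$ time, using tables that depend only on the window (Lemma~\ref{lem:table}). Every step taken in this way has cost at most $3r$ with respect to the block, so the overall error is $3r+(1+\eta)\delta=(7+\varepsilon)\delta$.

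\section{Decision algorithm for Fr\'echet distance}\label{sec:decision}

\subsection{Preprocessing}

\noindent\textbf{Bounding the speed.} For every vertex $v$ of $\tau$, take a grid $G(v)$ of $O(\eta^{-d})$ points such that every point within distance $\delta$ of $v$ is within distance $\eta\delta$ of $G(v)$. For integers $a<b$, we \emph{test} $\tau[a,b]$ by checking whether it is $(1+\eta)\delta$-close to a segment $pq$ with $p\in G(v_a)$ and $q\in G(v_b)$. This takes $O(\eta^{-2d}(b-a))$ time. The test passes whenever $\tau[a,b]$ is $\delta$-close to some segment, because moving the ends of that segment to the grids changes the distance by at most $\eta\delta$. In particular, a single edge always passes.

Starting at $a=0$, test $\tau[a,a+1]$, $\tau[a,a+2]$, $\tau[a,a+4],\ldots$ until a test fails or the next subcurve would extend beyond $\tau$. Call the last subcurve that passed a \emph{piece}, record its segment, and repeat from its end until $\tau$ is exhausted. Call the ends of the pieces \emph{breakpoints}. If the recorded segments are $p_1q_1,\ldots,p_sq_s$, let $\pi=(p_1,q_1,\ldots,p_s,q_s)$. Put $N=2s-1$ and $\lambda=2\lceil\log_2 n\rceil+5$.

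\begin{lemma}\label{lem:simplify}
The curve $\pi$ is computed in $O(n)$ time and is $(1+\eta)\delta$-close to $\tau$. If $d_F(\tau,\sigma)\le\delta$, then there are positions $0=z_0\le z_1\le\cdots\le z_{m-1}=N$ such that, for every $i$, we have $z_{i+1}-z_i\le\lambda$ and $\pi[z_i,z_{i+1}]$ is $r$-close to $w_iw_{i+1}$.
\end{lemma}

\begin{proof}
The tested lengths double, so each piece is found in time linear in its number of edges. Match each piece to its segment, and match each connecting edge $q_tp_{t+1}$ to the breakpoint shared by pieces $t$ and $t+1$. This matching has cost at most $(1+\eta)\delta$. For each position $u$ of $\tau$, choose a position $\varphi(u)$ of $\pi$ matched to it, with $\varphi(0)=0$ and $\varphi(n-1)=N$.

Suppose that $d_F(\tau,\sigma)\le\delta$. By the splitting rule, there are $0=u_0\le\cdots\le u_{m-1}=n-1$ such that $\tau[u_i,u_{i+1}]$ is $\delta$-close to $w_iw_{i+1}$. Put $z_i=\varphi(u_i)$. By the triangle inequality, $\pi[z_i,z_{i+1}]$ is $r$-close to $w_iw_{i+1}$.

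It remains to bound $z_{i+1}-z_i$. Let $b=\lfloor u_{i+1}\rfloor$, and let $a$ be a breakpoint in $[u_i,b)$. Every subcurve of $\tau[a,b]$ is $\delta$-close to a segment, namely a part of $w_iw_{i+1}$. So all tests from $a$ that end at or before $b$ pass, and the piece starting at $a$ covers more than half of $[a,b]$. Hence $[u_i,u_{i+1}]$ contains at most $2+\log_2 n$ breakpoints and meets at most $3+\log_2 n$ pieces. The segments of these pieces and the edges connecting them form a subcurve of $\pi$ with at most $\lambda$ edges, and this subcurve contains $z_i$ and $z_{i+1}$.
\end{proof}

\noindent\textbf{Tabulating a window.} The next lemma propagates reachability through a short subcurve of $W$ in time nearly linear in $|W|$. Its tables are built by brute force.

\begin{lemma}\label{lem:table}
Let $W$ be a vertex-to-vertex subcurve of $\pi$ with $M$ edges, and let $L\le M$. After $O(M^3L^3)$ preprocessing time, we can compute $\Reach_{2r}(W,S,X)$ in $O(M\log M)$ time for any $X$ and any subcurve $S$ of $W$ that lies within $2L$ consecutive edges.
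\end{lemma}

\begin{proof}
First let $S$ start and end at vertices of $W$. There are $O(ML)$ such subcurves, and we build a table for each. In the diagram of $W$ and $S$ with radius $2r$, mark the vertices of $W$ and the ends of the free intervals on all horizontal cell sides. These $O(ML)$ marks divide $W$ into \emph{classes}: the marks themselves and the open intervals between consecutive marks. A sweep from a single position $x$ uses $x$ only by comparing it with marks and by copying it. Thus one sweep per class determines, for every $x$ in the class, whether $x$ reaches the top and, if it does, the values $\lo(x)$ and $\hi(x)$. Each of these is either $x$ or a mark that depends only on the class. One more sweep gives $Y=\Reach_{2r}(W,S,W)$. The table therefore takes $O(M^2L^2)$ time to build.

To answer a query, keep only the first free point of each interval of $X$. Nothing is lost, since by convexity this point reaches the later free points of its interval along the bottom of the diagram. Find the class of each kept point $x$ by binary search. By Lemma~\ref{lem:interval}, the answer is the intersection of $Y$ with the union of the intervals $[\lo(x),\hi(x)]$ over the kept points that reach the top. Sorting and merging these $O(M)$ intervals takes $O(M\log M)$ time.

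A general $S$ consists of at most one vertex-to-vertex subcurve and at most two segments. By the splitting rule, we may propagate through these parts in order. We use the table for the former, and a sweep in $O(M)$ time for each segment.
\end{proof}

\subsection{Finding surrogates}

Put $k=\lceil m^{1/8}\rceil\ge2$, $L=\lambda k$, and $T=\lceil(m-1)/k\rceil$. Cut $\sigma$ at every $k$-th vertex into blocks $\sigma_0,\ldots,\sigma_{T-1}$ of at most $k$ edges. If $d_F(\tau,\sigma)\le\delta$, then the positions $x_j=z_{\min(jk,\,m-1)}$ from Lemma~\ref{lem:simplify} satisfy
\begin{equation}\label{eq:chain}
x_0=0,\qquad x_T=N,\qquad 0\le x_{j+1}-x_j\le L,\qquad \pi[x_j,x_{j+1}]\text{ is $r$-close to }\sigma_j .
\end{equation}
These positions are used only in the analysis.

Extend $\pi$ beyond $N$ by repeating its last vertex as often as needed. \emph{Tile} $i$ is the interval $[iL,(i+1)L)$. For each multiple $a$ of $k$ with $0\le a<T$, the \emph{window} $W_a=\pi[aL,(a+k+1)L]$ \emph{owns} the tiles $a,\ldots,a+k-1$. A \emph{surrogate} for $\sigma_j$ in $W_a$ is a subcurve of $W_a$ that is $r$-close to $\sigma_j$ and lies within $2L$ consecutive edges.

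To \emph{probe} tile $c$ with $\sigma_j$, sweep $\pi[cL,(c+2)L]$ against $\sigma_j$ with radius $r$, starting from all positions. The probe takes $O(kL)$ time. It \emph{succeeds} if the result is nonempty, and then it yields a surrogate in the window that owns tile $c$. Each window runs the following procedure on its own.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{
\textbf{Procedure {\sc Cursor}$(W_a)$.} Set $c=a$. For $j=0,\ldots,T-1$:
\begin{enumerate}
\item While $c\ge a$ and probing tile $c$ with $\sigma_j$ fails, decrease $c$ by one.
\item If a probe succeeded, record its surrogate as $S_{a,j}$.
\item Set $c=\min(c+1,\,a+k-1)$.
\end{enumerate}}}
\medskip

\begin{lemma}\label{lem:cursor}
{\sc Cursor}$(W_a)$ makes at most $2T$ probes. If \eqref{eq:chain} holds, $j<T$, and $x_j$ lies in a tile owned by $W_a$, then $S_{a,j}$ is recorded.
\end{lemma}

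\begin{proof}
Each round has at most one successful probe and increases $c$ at most once. Every failed probe decreases $c$, which starts at $a$ and is at least $a$ after every round. So at most $T$ probes succeed and at most $T$ fail.

Let $x_j$ lie in tile $i_j$. By \eqref{eq:chain}, $i_0=0$, $i_{j+1}-i_j\in\{0,1\}$, and probing tile $i_j$ with $\sigma_j$ would succeed. We claim that, as long as $i_j\le a+k-1$, we have $c\ge i_j$ throughout step~1 of round $j$. This holds on entering round $0$. Step~1 preserves it: the cursor never drops below $a-1$, and if $i_j\ge a$, it cannot pass the successful probe at $i_j$. Step~3 then gives $c\ge\min(i_j+1,a+k-1)$, which establishes the claim on entering round $j+1$. If $W_a$ owns tile $i_j$, step~1 therefore ends with $c\ge a$, that is, with a success.
\end{proof}

\subsection{Propagating reachability}

Preprocess every window by Lemma~\ref{lem:table} with $M=(k+1)L$, and run {\sc Cursor} on it. Starting from $R_0=\{0\}$, compute
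\[
R_{j+1}=\bigcup_{a\,:\,S_{a,j}\text{ is recorded}}\Reach_{2r}(W_a,\,S_{a,j},\,R_j\cap W_a)\qquad(j=0,\ldots,T-1).
\]
Answer yes if and only if $N\in R_T$.

\begin{theorem}\label{thm:decision}
Given $\tau$, $\sigma$, and $\delta>0$, this deterministic procedure answers yes if $d_F(\tau,\sigma)\le\delta$ and no if $d_F(\tau,\sigma)>(7+\varepsilon)\delta$. It runs in $O(n+m^{15/8}\log^6 n)$ time, which is $O(nm^{0.99})$.
\end{theorem}

\begin{proof}
Suppose that $d_F(\tau,\sigma)\le\delta$, so that \eqref{eq:chain} holds. We show by induction that $x_j\in R_j$. Let $x_j\in R_j$ with $j<T$. Since $x_j\le jL$, some window $W_a$ owns the tile of $x_j$. This window contains $[x_j,x_{j+1}]$, and $S_{a,j}$ is recorded by Lemma~\ref{lem:cursor}. Both $S_{a,j}$ and $\pi[x_j,x_{j+1}]$ are $r$-close to $\sigma_j$, so they are $2r$-close to each other. Thus $x_{j+1}\in R_{j+1}$. In the end $N=x_T\in R_T$, and the answer is yes.

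Conversely, suppose that $N\in R_T$. Then there are $0=y_0\le\cdots\le y_T=N$ such that each $\pi[y_j,y_{j+1}]$ is $2r$-close to a surrogate for $\sigma_j$, and hence $3r$-close to $\sigma_j$. By the splitting rule, $\pi[0,N]$ is $3r$-close to $\sigma$. Therefore $d_F(\tau,\sigma)\le 3r+(1+\eta)\delta=(7+\varepsilon)\delta$.

For the running time, note that a window meets only its two neighbors, so $R_j\cap W_a$ consists of $O(M)$ intervals. We have $T=O(m/k)$, $L=O(k\log n)$, and $M=O(k^2\log n)$. Each of the $O(m/k^2)$ windows takes $O(M^3L^3)=O(k^9\log^6n)$ time for its tables, and $O(TkL+TM\log M)=O(mk\log^2n)$ time for its probes and queries. With the simplification, the total is
\[
O\bigl(n+mk^7\log^6n+(m^2/k)\log^2n\bigr)=O(n+m^{15/8}\log^6n).
\]
Finally, $m^{15/8}\log^6n\le m^{0.99}n^{0.885}\log^6n=O(nm^{0.99})$.
\end{proof}

\begin{theorem}\label{thm:approx}
For polygonal curves $\tau$ and $\sigma$ with $n$ and $m\le n$ vertices in $\mathbb{R}^d$, where $d$ is fixed, a deterministic algorithm computes a $(7+\varepsilon)$-approximation of $d_F(\tau,\sigma)$ in $O(nm^{0.99}\log(n/\varepsilon))$ time.
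\end{theorem}

\begin{proof}
Compute the coarse estimate $U$ of Section~\ref{sec:background}, and return $0$ if $U=0$. Otherwise put $\varepsilon'=\varepsilon/10$ and $\delta_i=U(1+\varepsilon')^{-i}$, and use Theorem~\ref{thm:decision} with $\varepsilon'$ in place of $\varepsilon$. The answer is yes at $\delta_0$, and it is no at $\delta_I$ for a suitable $I=O(\varepsilon^{-1}\log n)$. Binary search, keeping a yes at one end and a no at the other, finds an index $i$ with answer yes at $\delta_i$ and no at $\delta_{i+1}$. Then
\[
\delta_i/(1+\varepsilon')<d_F(\tau,\sigma)\le(7+\varepsilon')\delta_i .
\]
We return $(7+\varepsilon')\delta_i$, whose ratio is at most $(7+\varepsilon')(1+\varepsilon')\le7+\varepsilon$. The time is $O(n\log n)$ plus that of $O(\log I)$ decisions, and hence $\tO(n+m^{15/8})$ as well as $O(nm^{0.99}\log(n/\varepsilon))$.
\end{proof}

\section{Decision algorithm for discrete Fr\'echet distance}

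The algorithm is unchanged. We allow only integer positions, define closeness by $\tilde d_F$, and read a segment $pq$ as the two-vertex sequence $(p,q)$, possibly with $p=q$.

\begin{theorem}\label{thm:discrete}
Theorems~\ref{thm:decision} and~\ref{thm:approx} also hold for $\tilde d_F(\tau,\sigma)$.
\end{theorem}

\begin{proof}
The triangle inequality and the splitting rule hold for $\tilde d_F$. A sweep is now the dynamic program of~\cite{EM94}, which searches the free integer points of the diagram with steps $(1,0)$, $(0,1)$, and $(1,1)$ in $O(|W||\zeta|)$ time. These steps form a plane graph, so two paths that meet share a node, and the proof of Lemma~\ref{lem:interval} applies.

The proof of Lemma~\ref{lem:simplify} uses two properties of segments. Moving both ends by at most $\eta\delta$ changes the distance by at most $\eta\delta$, and every subcurve of a curve that is $\delta$-close to a segment is itself $\delta$-close to a segment. Both hold for two-vertex sequences. In Lemma~\ref{lem:table}, every position is a mark and every subcurve is vertex-to-vertex, so a query just looks up $\lo(x)$ and $\hi(x)$ for each $x\in X$. Lemma~\ref{lem:cursor} and the two theorems use nothing else about the distance, except the coarse estimate, which now comes from~\cite{BM16}.
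\end{proof}

\section{Discussion and future work}

The proof rests on the speed bound of Lemma~\ref{lem:simplify}, which is used twice. It keeps the subcurve matched to a block inside one window, so reachability never has to cross the side of a window. It also lets a cursor that gains one tile per round keep up with the unknown matching.

The speed bound has a price. The propagation loses only a factor of $3$, but it is applied at radius about $2\delta$, and returning to $\tau$ costs about $\delta$ more. The simplification is also the only step that depends on $\varepsilon$ or is exponential in $d$, through the factor $\varepsilon^{-2d}$. We made no attempt to optimize the exponent $15/8$. It would be interesting to know whether propagation in a single direction can also attain the ratio $3+\varepsilon$ of~\cite{HO26}.

\end{document}
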